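\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\normalfont{(\arabic*)}}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Fd}{\mathbb{F}_d^+}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\mt}{\varnothing}
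\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Inductive models for absolutely continuous row isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of the absolutely continuous summand in the Lebesgue--von Neumann--Wold decomposition of a row isometry. A row isometry with at least two entries is absolutely continuous exactly when it is an inductive limit of shifts of finite multiplicity. For representations of the Cuntz algebra, the connecting maps can be chosen to be inner matrix polynomials. The least bound on the multiplicities is a unitary invariant, and it takes each of the values $1,2,\dots,\infty$ on irreducible representations.
\end{abstract}

\subjclass[2020]{Primary: 47L80, 47A13, 47A45. Secondary: 47L45, 46L05.}
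\keywords{row isometry, Cuntz algebra, free semigroup algebra, absolute continuity, wandering vectors, inner functions}

\maketitle
\tableofcontents

\section{Introduction}

An isometry on a Hilbert space is the direct sum of a unilateral shift, an absolutely continuous unitary and a singular unitary. The spectral theorem provides a concrete model for the last two summands. For a \emph{row isometry} $S=(S_1,\dots,S_d)$, that is, a tuple of isometries with pairwise orthogonal ranges, there is no spectral theorem. Nevertheless an analogous decomposition exists.

Popescu \cite{Pop89} showed that $S$ is the direct sum of a multiple of the shift $L$ on full Fock space and a row isometry of \emph{Cuntz type}, meaning that $\sum S_iS_i^*=I$. The latter is the same thing as a representation of the Cuntz algebra $\cO_d$. Davidson and Pitts \cite{DP} proposed to study $S$ through the weakly closed algebra that it generates, and the general form of this algebra was found by Davidson, Katsoulis and Pitts \cite{DKP}. Davidson, J.~Li and Pitts \cite{DLP} then defined $S$ to be \emph{absolutely continuous} when its polynomial functional calculus extends weak-$*$ continuously to the algebra $\fL_d$ generated by $L$. Kennedy \cite{Ken11,Ken13} proved that for $d\ge2$ such a tuple is spanned by wandering vectors. He deduced that every row isometry is the direct sum of a shift and three tuples of Cuntz type: one absolutely continuous, one singular, and one of dilation type. Absolute continuity has also been developed for $W^*$-correspondences by Muhly and Solel \cite{MS}, for graphs by Davidson, Dor-On and B.~Li \cite{DDL}, and for noncommutative measures by Jury and Martin \cite{JM}.

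These results identify the \emph{algebra} generated by an absolutely continuous tuple: it is always $\fL_d$. They leave open the problem of describing the tuples themselves. The basic examples of Cuntz type are the infinite tail representations of \cite{DP}, in which copies of Fock space are nested one inside the next along an infinite word. Does every absolutely continuous representation of $\cO_d$ arise by nesting shifts in some such way? If so, are shifts of multiplicity one sufficient? We are not aware that these questions have been stated as a formal conjecture, but they are the evident ones raised by Kennedy's decomposition. We show that the first has a positive answer and the second a negative one.

Throughout, $2\le d<\infty$ and Hilbert spaces are separable. An invariant subspace is called \emph{pure} if the restriction of $S$ to it is a multiple of $L$.

\vspace{6pt}
\noindent{\bf Theorem \ref{T:structure}} (Structure theorem){\bf .}
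A row isometry on $\cH$ is absolutely continuous if and only if there is an increasing sequence of pure invariant subspaces of finite multiplicity whose union is dense in $\cH$.
\vspace{6pt}

This is not a formal consequence of having many wandering vectors, since the closed span of two pure subspaces need not be pure. In fact, when $d=1$ there are unitaries which are spanned by wandering vectors and have no such sequence (Example~\ref{E:one}).

The inclusions in the theorem are given by inner functions with matrix coefficients. Our second result replaces these by polynomials. Let $\Theta=(\Theta_k)$ be a sequence of inner matrix polynomials of compatible sizes, and let $S_\Theta$ be the inductive limit of the corresponding shifts (Definition~\ref{D:model}).

\vspace{6pt}
\noindent{\bf Theorem \ref{T:model}} (Polynomial models){\bf .}
Up to unitary equivalence, the non-zero absolutely continuous representations of $\cO_d$ are exactly the tuples $S_\Theta$ in which each $\Theta_k$ is an inner matrix polynomial without constant term.
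\vspace{6pt}

Thus every such representation is assembled in steps, each specified by finitely many matrices subject to finitely many quadratic equations. It follows that $S$ is absolutely continuous exactly when the coefficients $w\mapsto\ip{S_wx,y}$ are finitely supported for all $x,y$ in a dense subspace (Corollary~\ref{C:finite}).

Borrowing a term from ergodic theory, we call the least bound on the multiplicities in Theorem~\ref{T:structure} the \emph{rank} of $S$. Infinite tail representations have rank one.

\vspace{6pt}
\noindent{\bf Theorem \ref{T:rank}.}
For each $m\in\{1,2,\dots,\infty\}$ there is an irreducible absolutely continuous representation of $\cO_d$ of rank $m$. When $m\ge2$, it is not a direct integral of representations of rank one.
\vspace{6pt}

We do not attempt to decide when two of the models $S_\Theta$ are unitarily equivalent.

The closest earlier work is Kennedy's proof \cite[Section 4]{Ken13} that absolutely continuous tuples have the factorization property $\mathcal X_{0,1}$, which in turn draws on Bercovici \cite{Ber}. We give a short new proof of the part of his result that we need. We feed it into the iteration scheme of Brown \cite{Bro} and Bercovici, Foias and Pearcy \cite{BFP} in order to make infinitely many vector functionals finitely supported at once. Purity then follows by orthogonality. The idea of killing the Cuntz part of a cyclic subspace by pairing it with a second vector comes from \cite[Theorem 1.6]{DKP}; see also \cite[Section 7]{DDL}. Those arguments adjoin a copy of Fock space, whereas here everything takes place inside $\cH$.

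Section~\ref{S:prelim} fixes notation and records the facts that we quote. In Section~\ref{S:wandering} we construct almost wandering vectors. The structure theorem is proved in Section~\ref{S:structure}, and the polynomial models are obtained in Section~\ref{S:model}. Section~\ref{S:rank} is devoted to the rank.

\section{Preliminaries}\label{S:prelim}

Let $\Fd$ be the set of words in $1,\dots,d$, including the empty word $\mt$. Fock space $\cF=\ell^2(\Fd)$ has orthonormal basis $\{\xi_w\}$, and $L_i\xi_w=\xi_{iw}$. The norm closed and weakly closed unital algebras generated by $L_1,\dots,L_d$ are denoted $\fA_d$ and $\fL_d$. A \emph{polynomial} is a finite sum $p=\sum a_wL_w$. It has \emph{order at least $n$} if $a_w=0$ for $|w|<n$. Note that $\sum|a_w|^2=\|p\xi_\mt\|^2\le\|p\|^2$.

Let $S$ be a row isometry on $\cH$. Write $S_w=S_{i_1}\cdots S_{i_n}$ for $w=i_1\cdots i_n$, and $p(S)=\sum a_wS_w$. Popescu's inequality \cite{Pop91} states that $\|p(S)\|\le\|p\|$. Hence for $x,y\in\cH$ the formula
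\[
 [x\otimes y](p)=\ip{p(S)x,y}
\]
defines a functional on $\fA_d$ of norm at most $\|x\|\,\|y\|$. We use the same notation for vectors in $\cF$, with $L$ in place of $S$. Set $\phi_\mt=[\xi_\mt\otimes\xi_\mt]$, so that $\phi_\mt(p)=a_\mt$.

A functional $\phi$ on $\fA_d$ is \emph{finite} if $\phi(L_w)=0$ for all but finitely many $w$. Let $\|\phi\|_n$ be the supremum of $|\phi(p)|$ over polynomials of order at least $n$ with $\|p\|\le1$.

\begin{definition}[\cite{DLP}]
A functional on $\fA_d$ is \emph{absolutely continuous} if it equals $[f\otimes g]$ for some $f,g\in\cF$. A row isometry $S$ on $\cH$ is \emph{absolutely continuous} if $[x\otimes y]$ is absolutely continuous for all $x,y\in\cH$.
\end{definition}

This agrees with the description given in the introduction. We will use the following known facts.

\begin{proposition}\label{P:predual}\
\begin{enumerate}
\item The absolutely continuous functionals form a norm closed subspace of $\fA_d^*$ in which the finite functionals are dense. In particular, $\|\phi\|_n\to0$ for each absolutely continuous $\phi$.
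\item If $\phi$ is absolutely continuous and $\|\phi\|<\delta$, then $\phi=[f\otimes g]$ for some $f,g\in\cF$ with $\|f\|,\|g\|<\delta^{1/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite[Theorem 2.10]{DP}, each weak-$*$ continuous functional on $\fL_d$ of norm less than $\delta$ is given by a pair of vectors with $\|f\|\,\|g\|<\delta$. Ces\`aro means show that the unit ball of $\fA_d$ is weak-$*$ dense in that of $\fL_d$. So restriction identifies the predual of $\fL_d$ isometrically with the set of absolutely continuous functionals. Approximating $f$ and $g$ by finitely supported vectors gives the density statement.
\end{proof}

For an invariant subspace $\cM$ of $S$, put
\[
 \cM^{(n)}=\bigoplus_{|w|=n}S_w\cM\qquad\text{and}\qquad \cW=\cM\ominus\cM^{(1)}.
\]
The Wold decomposition \cite{Pop89} is
\[
 \cM=\bigoplus_{w\in\Fd}S_w\cW\ \oplus\ \bigcap_{n\ge1}\cM^{(n)},
\]
and $S$ is of Cuntz type on the second summand. So $\cM$ is pure exactly when $\bigcap\cM^{(n)}=\{0\}$. Its \emph{multiplicity} is then $\dim\cW$.

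Let $\cF_m=\cF\otimes\bC^m$, and write $L_i$ also for $L_i\otimes I$. A bounded operator $J:\cF_m\to\cH$ is an \emph{intertwiner} if $JL_i=S_iJ$ for all $i$. The pure subspaces of multiplicity $m$ are the ranges of the isometric intertwiners on $\cF_m$. We call the vectors $\xi_\mt\otimes e$, for $e\in\bC^m$, the \emph{generators} of $\cF_m$. A bounded sequence of intertwiners converges strongly as soon as it converges on the generators.

An intertwiner $\Theta:\cF_m\to\cF_{m'}$ has $m'\times m$ matrix coefficients defined by
\[
 \Theta(\xi_\mt\otimes e)=\sum_w\xi_w\otimes\Theta_we .
\]
It is a \emph{matrix polynomial} if only finitely many $\Theta_w$ are non-zero. It is \emph{inner} if it is an isometry, which amounts to
\[
 \sum_w\Theta_{uw}^*\Theta_w=\delta_{u,\mt}I\qquad\text{for all }u\in\Fd .
\]
The terms with $|w|=j$ define an intertwiner whose norm equals its norm on the generators, because the vectors $\xi_{uw}$ with $u\in\Fd$ and $|w|=j$ are distinct. The Ces\`aro means of $\Theta$ are matrix polynomials of norm at most $\|\Theta\|$, and they converge strongly to $\Theta$. Finally, $\Theta$ maps $\cF_m^{(n)}$ into $\cF_{m'}^{(n)}$. Hence $\Theta^*$ takes finitely supported vectors to finitely supported vectors.

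\section{Almost wandering vectors}\label{S:wandering}

In this section we find vectors which are nearly wandering and which barely interact with a prescribed finite set. We measure the interaction by
\[
 N(x,y)=\max\big\{\|[x\otimes y]\|,\ \|[y\otimes x]\|\big\}.
\]

\begin{lemma}\label{L:N}
For any row isometry and any words $u,v$,
\[
 N(S_ux,S_vy)\le3^{|u|+|v|}N(x,y).
\]
\end{lemma}

\begin{proof}
By symmetry and induction, it suffices to show $N(x,S_iy)\le3N(x,y)$. Since $[S_iy\otimes x](p)=[y\otimes x](pL_i)$, we have $\|[S_iy\otimes x]\|\le N(x,y)$. Next, write $p=a_\mt I+\sum_jL_jp_j$. Then $\|p_i\|=\|L_i^*(p-a_\mt I)\|\le2\|p\|$, and
\[
 [x\otimes S_iy](p)=[x\otimes y](p_i)+a_\mt\overline{[y\otimes x](L_i)} .
\]
So $\|[x\otimes S_iy]\|\le3N(x,y)$.
\end{proof}

For the rest of this section, $S$ is an absolutely continuous row isometry of Cuntz type on $\cH\ne\{0\}$. The first step is to move a vector far backward.

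\begin{lemma}\label{L:backward}
For each finite set $\cZ\subset\cH$ and $\ep>0$, there is a unit vector $h$ such that $\|[z\otimes h]\|<\ep$ for all $z\in\cZ$.
\end{lemma}

\begin{proof}
Fix a unit vector $x$ and an integer $n$. For $|w|=n$, take polynomials $p_w$ with $\|p_w\|\le1$ and scalars $c_w$ with $\sum|c_w|^2\le1$. The polynomial $p=\sum c_wL_wp_w$ has order at least $n$, and $p^*p=\sum|c_w|^2p_w^*p_w\le I$. Also
\[
 [z\otimes x](p)=\sum_{|w|=n}c_w\,[z\otimes S_w^*x](p_w).
\]
Taking the supremum over $p_w$ and $c_w$ gives
\[
 \sum_{|w|=n}\|[z\otimes S_w^*x]\|^2\le\|[z\otimes x]\|_n^2 .
\]
By Proposition~\ref{P:predual}, we can choose $n$ so that $\sum_{z\in\cZ}\|[z\otimes x]\|_n^2<\ep^2$. Since $S$ is of Cuntz type, $\sum_{|w|=n}\|S_w^*x\|^2=1$. Hence some $w$ satisfies
\[
 \sum_{z\in\cZ}\|[z\otimes S_w^*x]\|^2<\ep^2\|S_w^*x\|^2 .
\]
Let $h=S_w^*x/\|S_w^*x\|$.
\end{proof}

Now we move forward again along a suitable word. This is where we need two different letters.

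\begin{proposition}\label{P:wandering}
For each finite set $\cZ\subset\cH$ and $\ep>0$, there is a unit vector $y$ such that
\[
 \|[y\otimes y]-\phi_\mt\|<\ep\qquad\text{and}\qquad N(y,z)<\ep\quad\text{for all }z\in\cZ .
\]
\end{proposition}

\begin{proof}
Fix $\ell\ge1$ with $d^{-\ell}\sum_{z\in\cZ}\|z\|^2<(\ep/3)^2$. Consider the words $2^j1s$ with $j\ge0$ and $|s|=\ell$. None is a prefix of another, so the corresponding isometries have pairwise orthogonal ranges. By averaging over $s$, we find a word $s$ of length $\ell$ with
\begin{equation}\label{E:s}
 \sum_{z\in\cZ}\sum_{j\ge0}\|S_{2^j1s}^*z\|^2<(\ep/3)^2 .
\end{equation}
By Lemma~\ref{L:backward}, there is a unit vector $h$ such that
\begin{equation}\label{E:h}
 \|[S_t^*z\otimes h]\|<\frac{\ep}{3(\ell+2)}
\end{equation}
for all $z\in\cZ$ and all suffixes $t$ of $s$, including $t=\mt$. We set $v=2^n1s$ and $y=S_vh$, where $n$ will be chosen last. Let $p=\sum a_wL_w$ be a polynomial with $\|p\|\le1$.

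First we estimate $[z\otimes y]$. With $q=\sum_wa_{vw}L_w$, we have
\begin{equation}\label{E:split}
 S_v^*p(S)=q(S)+\sum_{v=ut,\ t\ne\mt}a_uS_t^* ,
\end{equation}
and the same identity holds for $L$. The words $t$ in this sum are the $\ell$ non-empty suffixes of $s$ and the words $2^j1s$ for $0\le j\le n$. For the second group, the ranges of the $L_t$ are pairwise orthogonal. So this group contributes an operator of norm at most $(\sum|a_u|^2)^{1/2}\le1$. It follows that $\|q\|\le\ell+2$. Now apply \eqref{E:split} to $z$ and pair with $h$. We use \eqref{E:h} for $q$ and for the first group, and the Cauchy--Schwarz inequality with \eqref{E:s} for the second group. This gives
\[
 \|[z\otimes y]\|\le\frac\ep3+\frac{\ell\ep}{3(\ell+2)}+\frac\ep3<\ep
\]
for every $n$.

Next, $[y\otimes z](p)=[h\otimes z](pL_v)$, and $pL_v$ has order at least $n$. Thus $\|[y\otimes z]\|\le\|[h\otimes z]\|_n$.

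Finally, let $w\ne\mt$. The product $L_v^*L_wL_v$ is zero unless $wv=vw'$ for some word $w'$, in which case it equals $L_{w'}$ and $|w'|=|w|$. This cannot happen if $|w|\le n$, for then the letter in position $n+1$ is $2$ in $wv$ and $1$ in $v$. Therefore $q'=L_v^*(p-a_\mt I)L_v$ is a polynomial of order at least $n$ and norm at most $2$. The same computation gives $S_v^*(p(S)-a_\mt I)S_v=q'(S)$. Hence
\[
 \|[y\otimes y]-\phi_\mt\|\le2\,\|[h\otimes h]\|_n .
\]
By Proposition~\ref{P:predual}, the last two bounds are less than $\ep$ for large $n$.
\end{proof}

The following is a form of property $\mathcal X_{0,1}$, and is due to Kennedy \cite[Section 4]{Ken13}.

\begin{corollary}\label{C:factor}
Let $\phi$ be an absolutely continuous functional with $\|\phi\|<\delta$, let $\cZ\subset\cH$ be finite, and let $\eta>0$. There are vectors $a,b\in\cH$ with $\|a\|,\|b\|<\delta^{1/2}$ such that $\|[a\otimes b]-\phi\|<\eta$ and $N(a,z),N(b,z)<\eta$ for all $z\in\cZ$.
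\end{corollary}

\begin{proof}
By Proposition~\ref{P:predual}, there are finitely supported vectors $f=\sum f_u\xi_u$ and $g=\sum g_u\xi_u$ of norm less than $\delta^{1/2}$ with $\|[f\otimes g]-\phi\|<\eta$. Let $y_n$ be given by Proposition~\ref{P:wandering} with $\ep=1/n$, and set
\[
 a_n=\sum f_uS_uy_n\qquad\text{and}\qquad b_n=\sum g_uS_uy_n .
\]
Lemma~\ref{L:N} shows that $N(a_n,z)$ and $N(b_n,z)$ tend to $0$.

For the row isometry $S\oplus L$ we have
\[
 N\big(y_n\oplus\xi_\mt,\ y_n\oplus(-\xi_\mt)\big)=\|[y_n\otimes y_n]-\phi_\mt\|\to0 .
\]
So Lemma~\ref{L:N} also shows that $[S_uy_n\otimes S_vy_n]\to[\xi_u\otimes\xi_v]$ in norm for all $u,v$. Therefore $[a_n\otimes b_n]\to[f\otimes g]$. Evaluating at $I$ gives $\|a_n\|\to\|f\|$ and $\|b_n\|\to\|g\|$ as well. Take $a=a_n$ and $b=b_n$ for large $n$.
\end{proof}

\section{The structure theorem}\label{S:structure}

We begin with the usual correction step of dual algebra theory \cite{BFP}.

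\begin{lemma}\label{L:correct}
Let $S$ be absolutely continuous and of Cuntz type on $\cH\ne\{0\}$. For $1\le i,j\le n$, suppose that $x_i,y_j\in\cH$ and that $\phi_{ij}$ are absolutely continuous functionals with $\|[x_i\otimes y_j]-\phi_{ij}\|<\delta$. Then for each $\eta>0$ there are vectors $x_i',y_j'$ such that
\[
 \|x_i'-x_i\|,\ \|y_j'-y_j\|\le n\delta^{1/2}\qquad\text{and}\qquad\|[x_i'\otimes y_j']-\phi_{ij}\|<\eta .
\]
\end{lemma}

\begin{proof}
Let $\eta'=\eta/(n+1)^2$, and list the pairs $(i,j)$ in some order. For each pair in turn, apply Corollary~\ref{C:factor} to $\phi_{ij}-[x_i\otimes y_j]$ with tolerance $\eta'$ to obtain vectors $a_{ij}$ and $b_{ij}$. In doing so, let $\cZ$ consist of all the $x_k$, all the $y_k$, and all vectors chosen at earlier steps. Put
\[
 x_i'=x_i+\sum_ka_{ik}\qquad\text{and}\qquad y_j'=y_j+\sum_kb_{kj} .
\]
Then $[x_i'\otimes y_j']$ expands into $(n+1)^2$ terms. The sum of $[x_i\otimes y_j]$ and $[a_{ij}\otimes b_{ij}]$ is within $\eta'$ of $\phi_{ij}$. In each remaining term, one of the two vectors belonged to $\cZ$ when the other was chosen. So each of these terms has norm less than $\eta'$.
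\end{proof}

\begin{proposition}\label{P:dense}
Let $S$ be absolutely continuous and of Cuntz type on $\cH\ne\{0\}$. There are dense sequences $(x_i)$ and $(y_j)$ in $\cH$ such that $[x_i\otimes y_j]$ is finite for all $i$ and $j$.
\end{proposition}

\begin{proof}
Fix a dense sequence $(h_n)$ in $\cH$, and let $\delta_n=4^{-n}n^{-2}$. At the start of stage $n$, suppose that we have vectors $x_i,y_j$ and finite functionals $\phi_{ij}$, for $i,j<n$, with $\|[x_i\otimes y_j]-\phi_{ij}\|<\delta_n$. Set $x_n=y_n=h_n$. When $\max\{i,j\}=n$, use Proposition~\ref{P:predual} to choose a finite functional $\phi_{ij}$ within $\delta_n$ of $[x_i\otimes y_j]$. Now replace the $2n$ vectors by those given by Lemma~\ref{L:correct} with $\delta=\delta_n$ and $\eta=\delta_{n+1}$. This completes stage $n$.

The functionals $\phi_{ij}$ are never changed once they are chosen, and each vector moves by at most $2^{-n}$ at stage $n$. So the vectors converge, and the limits satisfy $[x_i\otimes y_j]=\phi_{ij}$. The final $x_n$ and $y_n$ are within $2^{1-n}$ of $h_n$. Every tail of $(h_n)$ is dense, so both sequences are dense.
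\end{proof}

\begin{theorem}[Structure theorem]\label{T:structure}
A row isometry $S$ on $\cH$ is absolutely continuous if and only if there are pure invariant subspaces $\cM_1\subseteq\cM_2\subseteq\cdots$ of finite multiplicity whose union is dense in $\cH$.
\end{theorem}

\begin{proof}
Suppose that such subspaces exist. For $x,y\in\cM_k$, the functional $[x\otimes y]$ is a finite sum of vector functionals on $\cF$. Since the absolutely continuous functionals form a closed subspace, $S$ is absolutely continuous.

Conversely, let $S$ be absolutely continuous. A multiple of $L$ clearly has a sequence of the required kind, and direct summands of $S$ are absolutely continuous. So by the Wold decomposition, we may assume that $S$ is of Cuntz type and $\cH\ne\{0\}$. Take $(x_i)$ and $(y_j)$ from Proposition~\ref{P:dense}, and let $\cM_k$ be the invariant subspace generated by $x_1,\dots,x_k$. These subspaces increase and have dense union. Moreover,
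\[
 \cM_k^{(n)}=\overline{\operatorname{span}}\{S_wx_i: i\le k,\ |w|\ge n\}.
\]
Fix $k$ and $j$. The functionals $[x_i\otimes y_j]$ for $i\le k$ are finite, so $y_j$ is orthogonal to $\cM_k^{(n)}$ for large $n$. Thus $\bigcap_n\cM_k^{(n)}$ is orthogonal to every $y_j$, and hence is zero. Therefore $\cM_k$ is pure. Its multiplicity is at most $k$, because $x_1,\dots,x_k$ span $\cM_k$ modulo $\cM_k^{(1)}$.
\end{proof}

For an arbitrary row isometry, the vectors $x$ for which $[x\otimes x]$ is absolutely continuous form a closed invariant subspace, and the restriction to it is absolutely continuous \cite[Theorem 2.7]{DLP}. This is the \emph{absolutely continuous part} of $S$. It contains every pure subspace.

\begin{corollary}
The absolutely continuous part of any row isometry is the closure of an increasing union of pure invariant subspaces of finite multiplicity.
\end{corollary}

In particular, we recover Kennedy's theorem that this part is spanned by wandering vectors. The next example shows how much weaker the latter property is in one variable.

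\begin{example}\label{E:one}
Let $E\subset\bT$ be a Borel set such that $E$ and its complement both have positive measure. Let $V$ be multiplication by $z$ on $L^2(\bT)\oplus L^2(E)$. As in \cite[Section 5]{DDL}, the subspaces $L^2(\bT)\oplus0$ and $L^2(\bT\setminus E)\oplus L^2(E)$ each carry a bilateral shift. So $V$ is spanned by wandering vectors.

Suppose that $V$ had an increasing sequence of pure subspaces with dense union. The reducing subspaces that they generate would carry bilateral shifts, and would also increase with dense union. Then the spectral multiplicity of $V$ would be constant almost everywhere. However, it is $2$ on $E$ and $1$ off $E$.
\end{example}

\section{Polynomial models}\label{S:model}

\begin{definition}\label{D:model}
Let $\Theta=(\Theta_k)_{k\ge1}$ be a sequence of inner intertwiners $\Theta_k:\cF_{m_k}\to\cF_{m_{k+1}}$, where $1\le m_k<\infty$. Let $\cH_\Theta$ be the Hilbert space inductive limit, with canonical isometries $J_k:\cF_{m_k}\to\cH_\Theta$ satisfying $J_{k+1}\Theta_k=J_k$. The relations $S_iJ_k=J_kL_i$ define a row isometry on $\cH_\Theta$, which we denote by $S_\Theta$.
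\end{definition}

The infinite tail representation of a sequence of letters $i_1,i_2,\dots$ is the case in which $m_k=1$ and $\Theta_k\xi_w=\xi_{wi_k}$.

Theorem~\ref{T:structure} says that every non-zero absolutely continuous tuple has the form $S_\Theta$. We wish to truncate the maps $\Theta_k$ while keeping them isometric. The defect caused by truncation will be repaired by the following case of Popescu's Fej\'er--Riesz theorem \cite{Pop95}. We include the short proof.

\begin{lemma}\label{L:FR}
Let $P:\cF_m\to\cF_{m'}$ be a matrix polynomial with $\|P\|<1$. There is a matrix polynomial $Q:\cF_m\to\cF_m$ such that $P^*P+Q^*Q=I$.
\end{lemma}

\begin{proof}
The operator $T=I-P^*P$ is positive and invertible, and satisfies $L_i^*TL_j=\delta_{ij}T$. So $L$ is a row isometry for the equivalent inner product $\ip{Tf,g}$. The subspaces $\cF_m^{(n)}$ are the same for both inner products. Their intersection is zero and $\cF_m^{(1)}$ has codimension $m$, so this row isometry is pure of multiplicity $m$. Hence there is an invertible intertwiner $Q$ on $\cF_m$ with $Q^*Q=T$. Now
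\[
 Q(\xi_\mt\otimes e)=(Q^{-1})^*(I-P^*P)(\xi_\mt\otimes e).
\]
Adjoints of intertwiners preserve finite support, so this vector is finitely supported.
\end{proof}

We also need room in which to place $Q$. This is supplied by the Cuntz relation.

\begin{lemma}\label{L:poly}
Let $S$ be of Cuntz type on $\cH$. Let $J_k:\cF_{m_k}\to\cH$ be isometric intertwiners whose ranges $\cM_k$ increase and have dense union, where $1\le m_k<\infty$. Fix $l$, a finite set $E\subset\cF_{m_l}$ and $\ep>0$. Then there are $k>l$ and an inner matrix polynomial $\Theta:\cF_{m_l}\to\cF_{m_k}$ without constant term such that
\[
 \|J_k\Theta f-J_lf\|<\ep\qquad\text{for all }f\in E .
\]
\end{lemma}

\begin{proof}
Both $J_k\Theta$ and $J_l$ will be isometric intertwiners. So it is enough to make them arbitrarily close on the unit generators. Write $m=m_l$. Fix $n$ with $d^n\ge4m$, and let $0<\gamma<1/5$.

For $k>l$, the map $\Psi=J_k^*J_l$ is inner and $J_k\Psi=J_l$. Since $S$ is of Cuntz type,
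\[
 P_{\cM_k^{(n)}}=\sum_{|w|=n}S_wP_{\cM_k}S_w^*\longrightarrow I
\]
strongly as $k\to\infty$. Hence the terms of $\Psi$ of each degree $j<n$ tend to zero on the generators, and therefore in norm. Choose $k$ so that the sum $\Psi'$ of these terms satisfies $\|\Psi'\|\le\gamma$.

Take a Ces\`aro mean of $\Psi-\Psi'$ which is within $\gamma$ of $\Psi-\Psi'$ on the unit generators, and let $P$ be this mean multiplied by $1-2\gamma$. Then $P$ is a matrix polynomial with no terms of degree less than $n$, and $\|P\|\le(1-2\gamma)(1+\gamma)<1$. For each unit generator $f$ we have
\[
 \|Pf-\Psi f\|\le\gamma+2\gamma(1+\gamma)+\gamma\le5\gamma .
\]
Let $Q$ be given by Lemma~\ref{L:FR}. Then $\|Qf\|^2=1-\|Pf\|^2\le10\gamma$.

Choose $D$ larger than $n$ and the degree of $P$, with $d^D\ge2m$. Let $\cE$ be the space of vectors in $\cF_{m_k}$ which are homogeneous of degree $D$, so that $\dim\cE\ge d^D$. Let $e_1,\dots,e_m$ be the standard basis of $\bC^m$, and let $p_{ij}$ be the part of $p_i=P(\xi_\mt\otimes e_i)$ of degree $j$. The vectors
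\[
 L_up_{ij}\qquad(1\le i\le m,\quad n\le j<D,\quad|u|=D-j)
\]
lie in $\cE$. Their number is at most
\[
 m\sum_{j\ge n}d^{D-j}\le2md^{D-n}\le d^D/2 .
\]
So $\cE$ contains orthonormal vectors $g_1,\dots,g_m$ which are orthogonal to all of them. These vectors have the same degree, so $Y(\xi_\mt\otimes e_i)=g_i$ defines an inner matrix polynomial $Y:\cF_m\to\cF_{m_k}$.

We claim that $Y^*P=0$, that is, $\ip{L_up_i,L_vg_{i'}}=0$ for all $u,v,i,i'$. This is clear unless one of $u,v$ is a prefix of the other. After cancelling that prefix, we may assume that $u$ or $v$ is empty. If $u=\mt$, the inner product vanishes because $p_i$ has degree less than $D$. If $v=\mt$, it vanishes by the choice of $g_{i'}$.

Set $\Theta=P+YQ$. This is a matrix polynomial without constant term, and $\Theta^*\Theta=P^*P+Q^*Q=I$. For each unit generator $f$,
\[
 \|J_k\Theta f-J_lf\|=\|\Theta f-\Psi f\|\le5\gamma+(10\gamma)^{1/2} .
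\]
As $\gamma$ is arbitrary, the proof is complete.
\end{proof}

The passage to the limit is a one-sided version of Elliott's intertwining argument \cite{Ell}.

\begin{theorem}[Polynomial models]\label{T:model}
Let $S$ be a row isometry on $\cH\ne\{0\}$. The following are equivalent.
\begin{enumerate}
\item $S$ is absolutely continuous and of Cuntz type.
\item $S$ is unitarily equivalent to $S_\Theta$ for a sequence $\Theta$ of inner matrix polynomials without constant term.
\end{enumerate}
The sizes of the matrices can be taken from the multiplicities of any sequence of subspaces as in Theorem~$\ref{T:structure}$.
\end{theorem}

\begin{proof}
Assume (2). Then $S$ is absolutely continuous by Theorem~\ref{T:structure}. Since $\Theta_k$ has no constant term, the range of $J_k=J_{k+1}\Theta_k$ lies in $\sum_iS_i\cH$. So $S$ is of Cuntz type.

Assume (1), and let $\cM_k$ be as in Theorem~\ref{T:structure}. We may suppose that $\cM_1\ne\{0\}$. Choose isometric intertwiners $J_k:\cF_{m_k}\to\cH$ with range $\cM_k$, and a dense sequence $(h_j)$ in $\cH$. Starting from $k_1=1$, we construct indices $k_l$, finite sets $E_l\subset\cF_{m_{k_l}}$ and maps $\Theta_l$ recursively. Let $E_l$ consist of a basis for the generators, the vectors $J_{k_l}^*h_j$ for $j\le l$, and, when $l>1$, the set $\Theta_{l-1}E_{l-1}$. By Lemma~\ref{L:poly}, choose $k_{l+1}>k_l$ and an inner matrix polynomial $\Theta_l$ without constant term such that
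\[
 \|J_{k_{l+1}}\Theta_lf-J_{k_l}f\|<2^{-l}\qquad\text{for all }f\in E_l .
\]

For $f\in E_l$, the sequence $J_{k_n}\Theta_{n-1}\cdots\Theta_lf$ is Cauchy in $n$. Since $E_l$ spans the generators, the strong limit
\[
 J_l'=\lim_{n\to\infty}J_{k_n}\Theta_{n-1}\cdots\Theta_l
\]
exists and is an isometric intertwiner. We have $J_{l+1}'\Theta_l=J_l'$, and $\|J_l'f-J_{k_l}f\|\le2^{1-l}$ for $f\in E_l$. Taking $f=J_{k_l}^*h_j$ gives
\[
 \operatorname{dist}(h_j,\operatorname{Ran}J_l')\le\operatorname{dist}(h_j,\cM_{k_l})+2^{1-l}\longrightarrow0
\]
as $l\to\infty$. Thus the ranges of the $J_l'$ have dense union, and these maps induce a unitary equivalence between $S_\Theta$ and $S$.
\end{proof}

\begin{corollary}\label{C:finite}
A row isometry $S$ on $\cH$ is absolutely continuous if and only if there is a dense linear subspace $\cD\subseteq\cH$ such that, for all $x,y\in\cD$, we have $\ip{S_wx,y}=0$ for all but finitely many words $w$. In this case $\cD$ can be chosen invariant under every $S_i$ and $S_i^*$.
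\end{corollary}

\begin{proof}
Sufficiency follows from Proposition~\ref{P:predual}. For necessity, we treat the two summands of the Wold decomposition separately. For a multiple of $L$, take the finitely supported vectors. For $S_\Theta$ as in Theorem~\ref{T:model}, let $\cD$ consist of all vectors $J_kf$ with $k\ge1$ and $f$ finitely supported. This is an increasing union, because each $\Theta_k$ is a polynomial. It is invariant under $S_i$, and $\ip{S_wJ_kf,J_kg}=\ip{L_wf,g}$ vanishes for long words $w$. Since $\Theta_k$ has no constant term, we also have $S_i^*J_kf=J_{k+1}L_i^*\Theta_kf\in\cD$.
\end{proof}

\section{The rank}\label{S:rank}

\begin{definition}
Let $S$ be an absolutely continuous row isometry. The \emph{rank} of $S$ is the least $m$ such that the subspaces in Theorem~\ref{T:structure} can all be chosen of multiplicity at most $m$. If there is no such $m$, the rank is $\infty$.
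\end{definition}

By Theorem~\ref{T:model}, the rank of a representation of $\cO_d$ is also the least bound on the matrix sizes in a polynomial model. It can be estimated from below using a single vector.

\begin{lemma}\label{L:lower}
Let $S$ be absolutely continuous, of Cuntz type, and of finite rank $m$. For every unit vector $x$ and every $n\ge1$,
\[
 \sup_{\|\zeta\|=1}\ \sum_{|w|\ge n}|\ip{x,S_w\zeta}|^2\ge\frac1m .
\]
\end{lemma}

\begin{proof}
Call the supremum $\beta$. Let $\cM_k$ be increasing pure subspaces of multiplicity at most $m$ with dense union. If $\{\zeta_j\}$ is an orthonormal basis of $\cM_k\ominus\cM_k^{(1)}$, then $\{S_w\zeta_j:|w|\ge n\}$ is an orthonormal basis of $\cM_k^{(n)}$. Hence $\|P_{\cM_k^{(n)}}x\|^2\le m\beta$. As in the proof of Lemma~\ref{L:poly}, these projections tend strongly to $I$. So $1\le m\beta$.
\end{proof}

Our examples have connecting maps which are homogeneous of degree one. They are inhomogeneous relatives of the finitely correlated states of Fannes, Nachtergaele and Werner \cite{FNW}, and we compute their commutants in the manner of \cite{BJKW}.

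\begin{theorem}\label{T:rank}
For each $m\in\{1,2,\dots,\infty\}$ there is an irreducible absolutely continuous row isometry of Cuntz type which has rank $m$. When $m\ge2$, it is not a direct integral of row isometries of rank one.
\end{theorem}

\begin{proof}
By a \emph{step} we mean a tuple $A=(A_1,\dots,A_d)$ of matrices of a common size with $\sum A_i^*A_i=I$. It defines an inner matrix polynomial whose coefficient at the letter $i$ is $A_i$. It also defines the completely positive maps
\[
 \Phi_A(T)=\sum_iA_i^*TA_i\qquad\text{and}\qquad\Phi_A^\dagger(\sigma)=\sum_iA_i\sigma A_i^* .
\]
The first is unital and the second preserves the trace. In listing a step, we omit trailing zero entries.

Let $r_0=1$ and $r_j=\min\{j,m\}$ for $j\ge1$. Let $U_j$ be the diagonal unitary on $\bC^{r_j}$ whose entries are the successive $r_j$-th roots of unity, and let $V_j$ be the cyclic shift. The $j$-th \emph{block} consists of the following steps, in order.
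\begin{enumerate}[label=(\alph*)]
\item One step $(\iota)$, where $\iota:\bC^{r_{j-1}}\to\bC^{r_j}$ is the inclusion.
\item The pair of steps $2^{-1/2}(I,U_j)$ and $2^{-1/2}(I,V_j)$, repeated $N_j$ times.
\item The step $(I,0)$ repeated $j$ times, and then the step $(0,I)$ repeated $j$ times.
\end{enumerate}

We choose $N_j$ as follows. The matrices $U_j^aV_j^b$ with $0\le a,b<r_j$ form a basis of $M_{r_j}$, and all except $I$ have trace zero. They are eigenvectors of the maps $\Phi$ and $\Phi^\dagger$ of both steps in (b). The eigenvalues have the form $(1+\omega)/2$ with $|\omega|=1$, and only for $I$ do both steps have $\omega=1$. So for large $N_j$, the composition of the maps $\Phi$ over part (b) is within $2^{-j}$ in norm of $T\mapsto r_j^{-1}\operatorname{tr}(T)I$, and so is the composition of the maps $\Phi^\dagger$. Fix such an $N_j$.

Concatenate the blocks to obtain a sequence of steps $A_k=(A_{k,1},\dots,A_{k,d})$ with $A_{k,i}:\bC^{m_k}\to\bC^{m_{k+1}}$ and $m_1=1$. Let $S=S_\Theta$ be the resulting row isometry. It is absolutely continuous and of Cuntz type by Theorem~\ref{T:model}, and $\rank S\le m$. Define isometries $W_k:\bC^{m_k}\to\cH_\Theta$ by $W_ke=J_k(\xi_\mt\otimes e)$. Then
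\begin{equation}\label{E:W}
 W_k=\sum_iS_iW_{k+1}A_{k,i} .
\end{equation}
For $k<l$, the range of $W_k$ is the image under $J_l$ of vectors which are homogeneous of degree $l-k$. Hence the ranges of the $W_k$ are pairwise orthogonal.

We first compute the rank. Let $x=W_11$, and define density matrices by $\sigma_1=1$ and $\sigma_{k+1}=\Phi_{A_k}^\dagger(\sigma_k)$. By \eqref{E:W},
\[
 S_w^*x=W_{k+1}A_{k,i_k}\cdots A_{1,i_1}1\qquad\text{for }w=i_1\cdots i_k .
\]
So for every unit vector $\zeta$,
\[
 \sum_{|w|\ge n}|\ip{x,S_w\zeta}|^2=\sum_{k>n}\ip{\sigma_kW_k^*\zeta,W_k^*\zeta}\le\sup_{k>n}\|\sigma_k\| .
\]
Each of our steps satisfies $\sum_iA_{k,i}A_{k,i}^*\le I$, so $\|\sigma_k\|$ is non-increasing. After part (b) of block $j$, it is at most $r_j^{-1}+2^{-j}$. Thus $\lim\|\sigma_k\|\le1/m$, where $1/\infty=0$. Lemma~\ref{L:lower} now shows that $\rank S=m$.

Next we prove irreducibility. Let $T$ commute with all $S_i$ and $S_i^*$, and put $T_{kl}=W_k^*TW_l$. By \eqref{E:W},
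\begin{equation}\label{E:T}
 T_{kl}=\sum_iA_{k,i}^*\,T_{k+1,l+1}\,A_{l,i} .
\end{equation}
Suppose that $k\ne l$. Using part (c) of a sufficiently late block, we find $t\ge0$ such that one of the steps $A_{k+t}$ and $A_{l+t}$ is $(I,0)$ and the other is $(0,I)$. Then $T_{k+t,l+t}=0$ by \eqref{E:T}, and iterating \eqref{E:T} gives $T_{kl}=0$.

On the diagonal, \eqref{E:T} reads $T_{kk}=\Phi_{A_k}(T_{k+1,k+1})$. These maps are unital contractions, and $\|T_{ll}\|\le\|T\|$ for all $l$. Iterating through part (b) of block $j$ shows that $T_{kk}$ is within $2^{-j}\|T\|$ of a scalar for all large $j$. So each $T_{kk}$ is a scalar. By unitality, it is the same scalar $\lambda$ for all $k$.

Thus $T'=T-\lambda I$ satisfies $W_k^*T'W_l=0$ for all $k$ and $l$. The vectors $S_uW_ke$ span a dense subspace. By \eqref{E:W}, any two of them can be rewritten as combinations of such vectors in which all the words have one common length. For $|u|=|v|$ we have
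\[
 W_k^*S_u^*T'S_vW_l=\delta_{u,v}W_k^*T'W_l=0 .
\]
Hence $T=\lambda I$, and $S$ is irreducible.

Finally, in any direct integral decomposition of $S$ the diagonal operators commute with $S$ and $S^*$. By irreducibility they are scalars, so the integral reduces to a single fibre, which is unitarily equivalent to $S$. This fibre cannot have rank one when $m\ge2$.
\end{proof}

\end{document}
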